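\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Sky}{\mathrm{Sky}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\Str}{\mathrm{Str}}

\begin{document}
\title{Faster Updates for I/O-Efficient Range Skyline Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We store $n$ planar points in $\bigO(n/B)$ blocks so that the $t$ skyline points of a 3-sided top-open range are reported in $\bigO(\log n+t/B)$ I/Os and updates take $\bigO(\log_B n+\log^{\delta}B)$ I/Os, for any fixed $\delta>0$. The bounds are worst case and assume block size $B\ge\log n$. The best previous update bound for this query cost was $\bigO(\log n)$, and faster updates came with a reporting term of $t/B^{1-\epsilon}$. With updates in $\bigO(\log_B n+\log\log B)$ I/Os, we answer dominance queries in $\bigO(\log_B n+t/B)$ I/Os and report the entire skyline in $\bigO(1+t/B)$ I/Os. We also prove that, for indivisible points and $n$ at least a fixed power of the memory size, polylogarithmic updates and reporting term $\bigO(t/B)$ force an additive query term of $\Omega(\log n/\log\log n)$. Thus the bounds of a B-tree cannot be attained for top-open queries, and our query cost is optimal within a factor $\bigO(\log\log n)$.
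\end{abstract}

\section{Introduction}

We consider range skyline queries on a set $P$ of $n$ planar points that resides on disk and changes by insertions and deletions. A point \emph{dominates} another if it is larger in both coordinates. The points of a set that no other point of the set dominates are \emph{maximal}, and they form its \emph{skyline}. A \emph{top-open query} asks for the skyline of $P\cap([x_\ell,x_r]\times[y_b,\infty))$. It is a \emph{dominance query} if $x_r=\infty$, and a \emph{contour query} if $x_\ell=y_b=-\infty$. The size of the answer is denoted by $t$.

In a database, such a query selects the best trade-offs between two attributes among the records that satisfy a range condition~\cite{BKS01}. The answer can be long, so one wants every disk access to deliver a full block of it. We work in the I/O model~\cite{AV88}, where one I/O moves a block of $B$ words between the disk and a memory of $M$ words, computation is free, and space is counted in blocks.

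\paragraph{Previous Results}

In internal memory, Overmars and van Leeuwen~\cite{OL81} showed how to maintain the skyline under updates. Brodal and Tsakalidis~\cite{BT11} obtained $\bigO(\log n+t)$ time for top-open queries and $\bigO(\log n)$ time for updates.

In external memory, Kejlberg-Rasmussen, Tsakalidis and Tsichlas~\cite{KTT12} support top-open queries in $\bigO(\log_{2B^\epsilon}n+t/B^{1-\epsilon})$ I/Os and updates in $\bigO(\log_{2B^\epsilon}n)$ I/Os, using $\bigO(n/B^{1-\epsilon})$ blocks, for $0\le\epsilon\le1$. Their tool is a catenable version of Sundar's priority queue with attrition~\cite{S89}. They ask whether the entire skyline can be reported in $\bigO(t/B)$ I/Os with updates in $\bigO(\log_B n)$ I/Os, and they suggest dynamic indexability~\cite{Y09} as a source of lower bounds.

Together with Tao and Yoon~\cite{KTTTY}, they reduced the space to $\bigO(n/B)$ and replaced $n$ by $n/B$ inside the logarithms. To our knowledge this is the best worst case result. The same paper gives a static structure with query cost $\bigO(\log_B n+t/B)$. For 4-sided ranges it gives a linear space structure with query cost $\bigO((n/B)^\epsilon+t/B)$, which is optimal, and amortized update cost $\bigO(\log(n/B))$. Expected bounds under assumptions on the input distribution appear in~\cite{STK17}.

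\paragraph{Our Results}

The known trade-off offers either full blocks of output or the update cost of a B-tree. We obtain both, up to a small additive term in the update cost that depends only on $B$. The table compares the bounds for $n\ge B^2$. All structures in it are worst case and use $\bigO(n/B)$ blocks. Ours assume $B\ge\log n$.

\begin{center}
\begin{tabular}{llll}
 & query type & query I/Os & update I/Os\\\hline
\cite{KTT12,KTTTY}, $\epsilon=0$ & top-open & $\log n+t/B$ & $\log n$\\
\cite{KTTTY}, fixed $\epsilon>0$ & top-open & $\log_B n+t/B^{1-\epsilon}$ & $\log_B n$\\\hline
Theorem~\ref{thm:main}, $k=\lceil1/\delta\rceil$ & top-open & $\log n+t/B$ & $\log_B n+\log^\delta B$\\
Theorem~\ref{thm:main}, $k=\lfloor\log\log B\rfloor$ & top-open & $\log n\log\log B+t/B$ & $\log_B n+\log\log B$\\
 & dominance & $\log_B n+t/B$ & $\log_B n+\log\log B$\\
 & entire skyline & $1+t/B$ & $\log_B n+\log\log B$\\
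Theorem~\ref{thm:wide}, $2\le g\le B$ & top-open & $\log_g n+t/B$ & $g\log_g n$
\end{tabular}
\end{center}

Section~\ref{sec:frames} develops the structure that we place in each node of a tree of degree $B^{\Theta(1)}$, and Section~\ref{sec:skyline} derives the bounds in the table. Compared with the first row, Theorem~\ref{thm:main} keeps the query cost and the space, and lowers the update cost by a factor $\Omega(\log^{1-\delta}B)$. It answers the question of~\cite{KTT12} affirmatively when $\log_B n=\Omega(\log\log B)$, and up to an additive $\bigO(\log\log B)$ otherwise. It also lowers the amortized update cost for 4-sided queries to $\bigO(\log_B n+\log\log B)$.

For $\epsilon>0$ the earlier structures remain faster on top-open queries with short answers. Section~\ref{sec:lower} shows that this is unavoidable. There we prove that amortized update cost $u$ and query cost $q+\alpha t/B$ imply $q=\Omega(\log n/\log(\alpha u\log n))$ for large $n$. This holds for contour queries and for any amount of space, and it matches Theorem~\ref{thm:wide} when $g\ge\log n$.

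Several ingredients are borrowed. Filing an element under the lowest tree node that hides it comes from~\cite{OL81}. We combine this with Fenwick's decomposition~\cite{F94}, applied to the levels of the tree. Keeping the highest points of all children in their parent follows external priority search trees~\cite{ASV99}. Our streams use catenation with attrition in the manner of~\cite{BT11,KTT12}. The lower bound is a chronogram argument~\cite{FS89} on an instance that resembles the marked ancestor problem~\cite{AHR98}.

\section{Preliminaries}\label{sec:prel}

Logarithms are binary unless a base is shown. We assume that $n\ge B$, that $B$ exceeds a sufficiently large constant, and that a block holds $B$ points. The upper bounds need a memory of $\bigO(1)$ blocks. The points of $P$ have distinct coordinates. The \emph{height} $y(p)$ of a point is its $y$-coordinate, and ``above'' means strictly above. A \emph{staircase} is a set of points none of which dominates another. We always list it from left to right, that is, by decreasing height. The maximum of the empty set is $-\infty$.

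\paragraph{Packed Lists}

A \emph{packed list} stores a sequence in blocks so that any two consecutive blocks together hold more than $B$ entries. Its \emph{index} records the address, size and first entry of each block. All our lists have $\bigO(B)$ blocks, so an index occupies $\bigO(1)$ blocks. Hence $t$ consecutive entries, starting from a given position or key, are read in $\bigO(1+t/B)$ I/Os.

Splitting a list or concatenating two lists takes $\bigO(1)$ I/Os. We cut at most one block, and then merge neighbors that together hold at most $B$ entries. Only $\bigO(1)$ pairs need this, and a merge creates no new such pair. If we write the index and the $\bigO(1)$ changed blocks to fresh locations, the operands stay intact and share their other blocks with the result.

\paragraph{Global Rebuilding}

Our search tree never merges nodes. A deleted point stays in its leaf as a \emph{dummy}, which counts only towards the weights of nodes and is overwritten if its $x$-coordinate is inserted again. Once a constant fraction of the stored points are dummies, a fresh copy of the structure is built in the background, with $\bigO(1)$ updates to the copy per actual update~\cite{O83}. This keeps the number of stored points $\bigO(n)$ and preserves worst case bounds.

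\paragraph{Lower Bounds for Indivisible Points}

We use a form of the indexability model~\cite{HKMPS02,Y09}. A block holds at most $B$ points and the memory holds at most $M\ge B$ points. Points may be copied freely, and all other information is free. A query can report a point only if it is in memory or in a block that the query reads. Updates are charged only for writes, and a write may put any $B$ points into a block. The \emph{amortized update cost} is $u$ if any $m$ updates, starting from the empty set and never exceeding $n$ points, cause at most $um$ writes.

\section{I/O-Efficient Sequences of Staircases}\label{sec:frames}

Fix an integer $k$ with $1\le k\le\log\log B$, and let
\[
L=\lfloor\tfrac13\log B\rfloor,\qquad d=2^L,\qquad R=\lceil L^{1/k}\rceil .
\]
Then $R\ge2$, $R^k\ge L$, $kR=\bigO(k\log^{1/k}B)$ and $kR=\bigO(L)$.

A \emph{frame} consists of \emph{slots} $1,\dots,d$ with disjoint $x$-ranges, ordered from left to right. Slot $s$ has a \emph{threshold} $a_s\in\mathbb R\cup\{-\infty\}$ that never changes. It also has a staircase $T_s$ of at most $2B$ points and a set $G_s$ of points called \emph{guards}, both within its $x$-range. The staircases are kept outside the frame, and each can be read in $\bigO(1)$ I/Os. The user of the frame guarantees the following invariants.
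\begin{enumerate}[{I}.1)]
\item The guards in $G_s$ are above $a_s$, and there are $\bigO(B)$ guards in total.
\item If $a_s>-\infty$, then $G_s\neq\emptyset$.
\item The points of $T_s$ above $a_s$ are exactly the maximal points of $G_s$.
\end{enumerate}
In particular, $T_s$ and $G_s$ are both empty or have the same highest point. A frame supports two operations.
\begin{description}
\item \textsc{Query}$(i,j,y)$ lists the points above $y$ on the skyline of $T_i\cup\dots\cup T_j$. It may be stopped early.
\item \textsc{Update}$(s)$ is called after $T_s$ has changed arbitrarily and at most one guard has entered or left $G_s$.
\end{description}

For a guard $p$, let $\rho(p)$ be its slot. Let $\lambda(p)$ be the largest $s<\rho(p)$ with $a_s\ge y(p)$, or $0$ if there is none. We call $p$ \emph{anchored} if $\lambda(p)\ge1$. The purpose of the thresholds is that $\lambda(p)$ is unaffected by updates to other points. Define
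\[
\tau(s,j)=\max\{y(p): s<\rho(p)\le j\},\qquad
\theta(s,s')=\max\{y(p):\lambda(p)=s,\ \rho(p)\le s'\},
\]
where $p$ ranges over the guards. A slot $s\le j$ is \emph{open for $j$} if $\tau(s,j)\le a_s$.

\begin{lemma}\label{lem:open}
(a) A slot $s\le j$ is open for $j$ if and only if no guard $p$ has $\lambda(p)<s<\rho(p)\le j$.
(b) If $s<s'\le j$ are both open for $j$, then $\tau(s,j)=\theta(s,s')$.
\end{lemma}
\begin{proof}
Both claims are trivial if slots $s+1,\dots,j$ have no guard. Otherwise let $p^*$ be their highest guard. No slot strictly between $s$ and $\rho(p^*)$ has threshold at least $y(p^*)$, since by I.1 and I.2 it would contain a higher guard. So $\lambda(p^*)\le s$, with equality exactly when $s$ is open. Conversely, any guard $p$ with $\lambda(p)<s<\rho(p)\le j$ is above $a_s$. This proves (a).

In (b) we have $\lambda(p^*)=s$. If $\rho(p^*)>s'$, then $y(p^*)\le\tau(s',j)\le a_{s'}$, which we have just excluded. Thus $\theta(s,s')\ge y(p^*)=\tau(s,j)$. The reverse inequality is immediate.
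\end{proof}

\subsection{Linking the Slots}

Lemma~\ref{lem:open} leaves a one-dimensional problem. We are given a multiset of \emph{intervals} $(\lambda,\rho)$ with $1\le\lambda<\rho\le d$. Each \emph{covers} the slots strictly between $\lambda$ and $\rho$. Let $U_j$ be the set of slots $s\le j$ that are not covered by any interval with $\rho\le j$. We partition the slots into lists so that every $U_j$ consists of few stretches of these lists.

Place a complete binary tree over the slots, with the leaves on level $0$, and identify each node with its set of slots. The \emph{home} of $(\lambda,\rho)$ is the lowest common ancestor of $\lambda$ and $\rho$. The interval covers a suffix of the left child of its home and a prefix of the right child. If $w$ is a child of $z$, the \emph{span} of $w$ is the longest suffix or prefix of $w$ covered by an interval with home $z$. A slot is covered if and only if it lies in some span.

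We cut the spans into pieces. For $1\le m<L$, write $m$ in base $R$ with $k$ digits, and let $m^-$ be the result of replacing its lowest nonzero digit by $0$. Consider the span of a left child $w_0$ on level $m_0$. It is the part of $w_0$ to the right of some slot $\lambda\in w_0$. Put $m_{i+1}=m_i^-$ until $m_r=0$, so that $r\le k$, and let $w_i$ be the ancestor of $\lambda$ on level $m_i$. For $i<r$, the part of $w_i$ to the right of $w_{i+1}$ is a \emph{strip attached to $w_i$}. The span is the disjoint union of these strips. Spans of right children are cut symmetrically.

Let $F(w)$ be the union of the strips attached to $w$. It consists of a prefix and a suffix of $w$, whose inner ends we call its two \emph{endpoints}. If $w$ is on level $m$, then $F(w)$ is a union of nodes on level $m^-$. The \emph{owner} of a slot $s$ is the lowest node $w$ with $s\in F(w)$. If there is none, the owner is a virtual node $\infty$ above the root. The slots with the same owner, in increasing order, form a \emph{list}.

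\begin{lemma}\label{lem:link}
(a) Inserting or deleting an interval changes the list successor of $\bigO(kR)$ slots.
(b) The list of $\infty$ is $U_d$.
(c) For every $j$, all but $\bigO(kL)$ pairs of consecutive elements of $U_j$ are consecutive in a list.
\end{lemma}
\begin{proof}
Part (b) holds because the union of the strips is the set of covered slots.

(a) At most two spans change. We change a span by removing its strips and adding the new ones, and removal is the reverse of addition. So it suffices to consider adding the strips $S_0,\dots,S_{r-1}$ of one span, attached to $w_0\supset\dots\supset w_{r-1}$. Cut each $S_i$ at those endpoints of the old sets $F(w)$, $w\supseteq w_i$, that lie strictly inside $w_i$. Call the resulting pieces \emph{zones}.

We first count the zones. If $w$ is on level $m$, such an endpoint requires $m^-<m_i\le m$. Let $e$ be the position of the lowest nonzero digit of $m$. Then $m_i$ agrees with $m$ in all digits above $e$, and $m_i$ has a nonzero digit at position $e$ or below. The latter implies that the digits of $m_i$ above $e$ are still those of $m_0$. Hence $m$ is determined by $e$ and its digit at $e$. Over all $i$, there are therefore at most $kR$ such levels. The relevant nodes $w$ lie on one path to the root, and the $S_i$ are disjoint, so there are at most $k+2kR$ zones.

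Let $J\subseteq S_i$ be a zone. Each $F(w)$ with $w\supseteq w_i$ contains all of $J$ or none of it. So the slots of $J$ that are not owned by a proper descendant of $w_i$ have a common old owner, and their new owner is $w_i$. The other slots of $J$ keep their owners and belong to neither of these two lists. If we process the zones one at a time, each therefore moves at most one contiguous stretch of a list into a gap of another list. This changes at most three successors.

(c) Call the span of $w$, and its strips, \emph{stale} if the parent of $w$ is an ancestor of $j$. There are at most $2kL$ stale strips. Let $U$ be the set of slots $s\le j$ that lie in no non-stale strip. An interval whose home is not an ancestor of $j$ lies entirely to the left or entirely to the right of $j$. Hence $U_j$ is obtained from $U$ by removing, for each ancestor $z$ of $j$, the slots covered by intervals with home $z$ and $\rho\le j$. For each $z$ these slots are contiguous. So all but $L$ consecutive pairs of $U_j$ are consecutive in $U$.

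The owner of a slot of $U$ is determined by the stale strips that contain it. Hence all but $4kL$ consecutive pairs $s<s'$ of $U$ have a common owner $w$. Take such a pair and a slot $x$ with $s<x<s'$. Then $x$ lies in a non-stale strip, attached to some node $w'$. If $w'\supseteq w$, this strip is a prefix or suffix of a node that contains $s$ and $s'$. It would then contain $s$ or $s'$, contrary to the definition of $U$. So $w'$ is a proper descendant of $w$, and $w$ does not own $x$. Thus $s'$ is the successor of $s$.
\end{proof}

\subsection{Operations}

We form the lists for the intervals $(\lambda(p),\rho(p))$ of the anchored guards. If slot $s$ has successor $s'$, its \emph{segment} is
\[
C_s=\{p\in T_s:\theta(s,s')<y(p)\le a_s\}.
\]
The last slot of a list has an empty segment. For each list we store the concatenation of its segments as a packed list. The \emph{table} of the frame holds the thresholds, the guards, the lists, the segment sizes and all the indexes. It occupies $\bigO(1)$ blocks, and every operation begins by reading it.

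\paragraph{\textsc{Query}$(i,j,y)$} A point of $T_s$ is on the requested skyline exactly when it is above $\tau(s,j)$. By I.3, those above $a_s$ are found in the table. The others occur only in slots that are open for $j$.

By Lemma~\ref{lem:open}(a), the unanchored guards only exclude a prefix of the slots. So the open slots in $[i,j]$ are the elements of $U_j$ in some range $[i',j]$. By Lemma~\ref{lem:link} they form $\bigO(kL)$ contiguous stretches of lists, and at most one stretch if $j=d$. For every slot $s$ of a stretch except the last, the wanted points are exactly $C_s$, by Lemma~\ref{lem:open}(b). We read these segments consecutively from their packed list, and we read $T_s$ directly for the last slot. We process the stretches from left to right, merge in the points from the table, and stop at height $y$.

\paragraph{\textsc{Update}$(s)$} We recompute the lists in memory. A segment can change only for $s$, for a slot with a new successor, and for $\lambda(p)$ if an anchored guard $p$ was inserted or deleted. We split the packed lists at the links that disappear, rewrite these segments, and concatenate along the new links. Each such step takes $\bigO(1)$ I/Os.

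\paragraph{Construction} Given the thresholds and guards, we create the table and treat all segments as empty. To \emph{load} a slot means to write its true segment and to maintain it from then on. Updates may be interleaved with loading, and the frame can be queried once all slots are loaded.

\begin{theorem}\label{thm:frame}
A frame with $d'$ nonempty slots occupies $\bigO(1+d')$ blocks. The first $t$ points of \textsc{Query}$(i,j,y)$ cost $\bigO(kL+t/B)$ I/Os, and $\bigO(1+t/B)$ I/Os if $j=d$. \textsc{Update} costs $\bigO(kR)$ I/Os if an anchored guard is inserted or deleted, and $\bigO(1)$ I/Os otherwise. Creating a frame and loading a slot cost $\bigO(1)$ I/Os each.
\end{theorem}
\begin{proof}
Each segment has at most $2B$ points and is stored once. A query spends $\bigO(1)$ I/Os per stretch in addition to scanning points that it reports. The lists depend only on the anchored guards, so the update bounds follow from Lemma~\ref{lem:link}(a).
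\end{proof}

\section{Dynamic Range Skyline Reporting}\label{sec:skyline}

Throughout this section we assume $B\ge\log n$.

\subsection{3-Sided Queries}

\paragraph{The Base Tree}

We store the points by $x$-coordinate in a weight-balanced B-tree~\cite{AV03} whose splits are slightly delayed. The leaves are on level $0$. The \emph{weight} of a node is the number of points and dummies in its $x$-range. Let $f=d/8$ and $W_i=Bf^i$. A leaf is halved when its weight reaches $B$. For an internal node $v$ on level $i$, we divide the updates in its range into \emph{phases} of $d$ updates. If $v$ has weight at least $W_i$ at the start of a phase, we choose the boundary between its children that comes closest to halving the weight. We split $v$ there at the end of the phase.

Weights on level $i$ stay below $W_i+2d$. As $B$ is large, a child of $v$ weighs at most $W_i/8$, so the two halves start with weights between $W_i/4$ and $3W_i/4$. Consequently a node has at most $8f=d$ children, and a node created by a split does not split during the next $2d$ updates in its range. The height is $H=\bigO(\log_B n)$, which is $\bigO(B)$.

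Let $\Sky(v)$ be the skyline of the points of $P$ in the range of $v$. Node $v$ stores the set $\Top(v)$ of the first $B$ points of $\Sky(v)$, and the set $\High(v)$ of the $4dL$ highest points in its range. In both cases it stores all the points if there are fewer. The \emph{header} of $v$ holds the address, range, weight and set $\High$ of each child. Since $d^2L=\bigO(B)$, it occupies $\bigO(1)$ blocks.

\paragraph{Local Queries}

Let $c_i,\dots,c_j$ be consecutive children of $v$. A \emph{local query} lists the points above a given height on the skyline of $\Top(c_i)\cup\dots\cup\Top(c_j)$. A child is \emph{full} if it contributes $B$ points. The set $\Top(c)$ contains the highest point of $c$. So the true skyline of these children, above the given height, differs from the local answer only by further points of $\Sky(c)$ after each full child $c$. In particular, the two have the same first $B$ points.

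We answer local queries with frames. At the start of every phase, $v$ creates a frame with one slot for each child. Unused slots are empty and have threshold $-\infty$. If $v$ is about to split, it creates one frame for each half. Each update of the phase loads one slot of each new frame. At the end of the phase, the new frames become the \emph{active} frames of $v$ or of its halves, and the old one is discarded. A new root has two children and builds its first frame at once.

A frame thus lives through at most $2d$ updates in its range, and each slot always consists of one or two current children. We let $T_s$ be the skyline of the union of their sets $\Top$. For a node on level $i$, put
\[
r_i=4d\,\bigl(L-(i\bmod L)\bigr).
\]
The threshold $a_s$ is the height of the $r_i$-th highest point of the slot when the frame is created, or $-\infty$ if the slot then has fewer than $r_i$ points. The guards $G_s$ are all current points of $P$ in the slot that are above $a_s$. The thresholds and the initial guards are read from the header. At all times,
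\begin{equation}\label{eq:guards}
|G_s|\le r_i-1+2d,\qquad\text{and}\qquad |G_s|\ge r_i-1-2d\ \text{ if } a_s>-\infty .
\end{equation}
Since $4d\le r_i\le4dL$, invariants I.1 and I.2 hold. The maximal guards are the points above $a_s$ on the true skyline of the slot. There are at most $B$ of them, so they belong to the sets $\Top$, and I.3 holds as well.

A local query is a \textsc{Query} on the active frame, except that a child at either end is read directly if its slot is only partly included. By Theorem~\ref{thm:frame}, its first $t$ points cost $\bigO(kL+t/B)$ I/Os, and $\bigO(1+t/B)$ I/Os if $c_j$ is the last child.

The ranks $r_i$ decrease with $i$ so that expensive frame updates are rare.

\begin{lemma}\label{lem:once}
At any time, a point is an anchored guard on at most one level in each set $\{bL,\dots,bL+L-1\}$, $b\ge0$.
\end{lemma}
\begin{proof}
Let $p$ be anchored in a frame of a node $v$ on level $i$. Some slot of this frame has threshold at least $y(p)$. By~\eqref{eq:guards}, at least $r_i-1-2d$ points in the range of $v$ are higher than $p$. Let $i'>i$ be a level in the same set, so that $r_{i'}\le r_i-4d$. A slot on level $i'$ that contains $p$ contains the whole range of $v$. If $p$ were one of its guards, it would have at least $r_i-2d\ge r_{i'}+2d$ guards, contradicting~\eqref{eq:guards}.
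\end{proof}

\paragraph{Streams}

Recursing into every full child could cost $H$ I/Os for each $B$ reported points, because many nested nodes can have the same set $\Top$. To avoid this, each node $v$ stores a packed list $\Str(v)$ of points and \emph{markers}, called its \emph{stream}.

For a leaf, and for a node with no points, $\Str(v)=\Sky(v)$. Otherwise let $c$ be the child that contains the last point of $\Top(v)$. Let $Y$ be the true skyline of the children to the right of $c$, and let $\eta$ be its greatest height. Then $\Str(v)$ is the concatenation of
\begin{enumerate}[1)]
\item the points of $\Top(v)$ to the left of $c$;
\item $\Str(c)$, cut off just before its first point that is not above $\eta$;
\item the first $B$ points of $Y$ followed by the marker $(v,c)$, or all of $Y$ if $|Y|<B$.
\end{enumerate}
The $B$ points immediately before a marker are its \emph{lead}. For searching, a marker has the height of the point before it. The following properties hold by induction on the level.
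\begin{enumerate}[{S}.1)]
\item $\Sky(v)$ is obtained from $\Str(v)$ by expanding each marker $(w,c)$. The marker stands for the points on the skyline of the children of $w$ to the right of $c$ that follow the lead and are above the next point of the stream, if there is one.
\item $\Str(v)$ begins with $\Top(v)$. The leads are disjoint from each other and from $\Top(v)$.
\item $\Str(v)$ has $\bigO(BH)$ entries.
\end{enumerate}
For S.1, note that $\Sky(v)$ consists of part 1, the points of $\Sky(c)$ above $\eta$, and $Y$. If part 2 ends with a marker and $Y\ne\emptyset$, the next point has height exactly $\eta$, so the marker is cut correctly. For S.2, note that $\Top(v)$ is part 1 followed by a prefix of $\Top(c)$.

Two local queries that end at the last child give $\Top(v)$ and part 3. By S.3 and $H=\bigO(B)$, the index of a stream occupies $\bigO(1)$ blocks. So $\Top(v)$ and $\Str(v)$ are computed in $\bigO(1)$ I/Os, leaving $\Str(c)$ intact. The $\bigO(1)$ new blocks belong to $v$, and the rest of the stream lies in blocks that belong to descendants of $v$.

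Two mutually recursive procedures report skylines.
\begin{description}
\item \textsc{Scan}$(v,y)$ reads $\Str(v)$ down to height $y$. At a marker $(w,c)$ it calls \textsc{Collect} on the children of $w$ to the right of $c$. The height passed is the larger of $y$ and the height of the next point of the stream.
\item \textsc{Collect}$(c_i,\dots,c_j;y)$ runs the local query with height $y$. After each full child $c$ it calls \textsc{Scan}$(c,y')$, where $y'$ is the maximum of $y$ and the heights in the later children up to $c_j$.
\end{description}
By S.1 and the description of local queries, these procedures produce the true skyline above $y$ of $v$ and of $c_i,\dots,c_j$, respectively. Repetitions are suppressed by remembering the last point reported.

\begin{lemma}\label{lem:scan}
\textsc{Scan}$(v,y)$ reports $t$ points in $\bigO(1+t/B)$ I/Os.
\end{lemma}
\begin{proof}
Every call in the recursion is responsible for a contiguous part of the answer, and calls that are not nested have disjoint parts. The part of each call other than the first has at least $B$ points. We refer to the first $B$ of them as its \emph{opening}. The opening is $\Top(c)$ for \textsc{Scan}$(c,\cdot)$, and the lead of the marker for \textsc{Collect}.

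By S.2, a \textsc{Collect} called by a \textsc{Scan} begins at least $B$ points after that \textsc{Scan} begins. Hence the openings of two nested calls of the same procedure are disjoint, and there are at most $1+2t/B$ calls. A call meets a point already read by an enclosing call only within its opening. So $\bigO(t+B)$ points are read in total, apart from $\bigO(1)$ blocks per call. Every local query here ends at a last child. Thus each call costs $\bigO(1)$ I/Os, including suspending and resuming its caller, plus $\bigO(1/B)$ per point read.
\end{proof}

\paragraph{Updates and Queries}

To insert or delete a point $p$, we update its leaf and walk up to the root. At each node $v$ we refresh the header and call \textsc{Update} on the at most two frames whose range contains $p$. We then load the next slots, and end the phase if it is complete. Finally we recompute $\High$, $\Top$ and $\Str$ for $v$, or for its halves if it was split, and free the old stream blocks that belong to $v$. Only ancestors of $v$ can share these blocks, and they are recomputed next. A discarded frame is freed in $\bigO(1)$ I/Os by putting its table, which lists its blocks, on a free list.

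For a top-open query, the search paths to $x_\ell$ and $x_r$ divide the $x$-range into at most two parts of leaves and $\bigO(H)$ groups of consecutive siblings. The highest point of each group is in a header. We treat the pieces from left to right. A piece contributes its skyline points that have height at least $y_b$ and are above all points in later pieces. We read the two leaves directly and call \textsc{Collect} on each group.

\begin{theorem}\label{thm:main}
Let $B\ge\log n$, and let $k$ be an integer with $1\le k\le\log\log B$. A set of $n$ planar points can be stored in $\bigO(n/B)$ blocks so that, in the worst case,
\begin{itemize}
\item an insertion or deletion takes $\bigO(\log_B n+k\log^{1/k}B)$ I/Os;
\item a top-open query takes $\bigO(k\log n+t/B)$ I/Os;
\item a dominance query takes $\bigO(\log_B n+t/B)$ I/Os;
\item reporting the entire skyline takes $\bigO(1+t/B)$ I/Os.
\end{itemize}
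\end{theorem}
\begin{proof}
There are $\bigO(n/B)$ nodes. Each has $\bigO(1)$ blocks of its own and at most three frames, whose size is linear in its degree. This gives the space bound.

An update spends $\bigO(1)$ I/Os per level, except on levels where $p$ is an anchored guard. By Lemma~\ref{lem:once} there are at most $1+H/L$ such levels, and each costs $\bigO(kR)$. Since $kR=\bigO(L)$, the total is $\bigO(H+kR)$.

In a query, each call to \textsc{Scan} made for a group reports at least $B$ points. By Lemma~\ref{lem:scan}, a group that contributes $t'$ points therefore costs $\bigO(kL+t'/B)$ I/Os. The total is $\bigO(kLH+t/B)=\bigO(k\log n+t/B)$. If $x_r=\infty$, every group ends at a last child and the term $kL$ becomes $\bigO(1)$. The entire skyline is reported by one \textsc{Scan} of the root.
\end{proof}

If updates may be slower, streams give faster queries without frames.

\begin{theorem}\label{thm:wide}
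Let $B\ge\log n$ and $2\le g\le B$. There is a structure of $\bigO(n/B)$ blocks with top-open queries in $\bigO(\log_g n+t/B)$ I/Os and updates in $\bigO(g\log_g n)$ I/Os, both in the worst case.
\end{theorem}
\begin{proof}
Use a $(g,2g)$-tree with between $B/4$ and $B$ points per leaf. Its height is $\bigO(\log_g n)=\bigO(B)$. Headers keep only the highest point of each child. For every $j$, a node stores the skyline of $\Top(c_1)\cup\dots\cup\Top(c_j)$ as a packed list. List $j$ is obtained from list $j-1$ by cutting it at the highest point of $c_j$ and appending $\Top(c_j)$. This takes $\bigO(1)$ I/Os and new blocks. A local query reads a contiguous part of one list, in $\bigO(1+t/B)$ I/Os. Streams and queries are as above. An update rebuilds $\bigO(1)$ nodes per level, bottom up, in $\bigO(g)$ I/Os each.
\end{proof}

\subsection{4-Sided Queries}

The reduction from 4-sided to 3-sided queries used in~\cite{OW88,KTT12,KTTTY} passes on the improvement.

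\begin{corollary}
Let $B\ge\log n$ and fix $\epsilon>0$. There is a structure of $\bigO(n/B)$ blocks that reports the skyline within any axis-parallel rectangle in $\bigO(n^\epsilon+t/B)$ I/Os and supports updates in $\bigO(\log_B n+\log\log B)$ amortized I/Os.
\end{corollary}
\begin{proof}
Build a weight-balanced B-tree on the $y$-coordinates with degree $\Theta(n^{\epsilon/2})$ and leaves of weight $\Theta(B)$. It has constant height. Each internal node keeps its children in a B-tree, and its points in the structure of Theorem~\ref{thm:main} with $k=\lfloor\log\log B\rfloor$.

The $y$-range of a query decomposes into $\bigO(n^{\epsilon/2})$ subtrees and leaves. We visit them from the highest to the lowest. Each reports its skyline in the part of the query range to the right of all points reported so far. This costs $\bigO(n^{\epsilon/2}\log n\log\log B+t/B)$ I/Os.

An update changes $\bigO(1)$ secondary structures. When a node of weight $W$ splits, we rebuild its secondary structure by $\bigO(W)$ insertions, charged to the $\Omega(W)$ insertions in its range since its creation. The whole tree is rebuilt after every $n/2$ updates.
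\end{proof}

\section{Lower Bound for Contour Reporting}\label{sec:lower}

Consider a deterministic structure in the model of Section~\ref{sec:prel}. Suppose that it has amortized update cost $u\ge1$ and answers contour queries in $q+\alpha t/B$ I/Os, where $q\ge1$ and $1\le\alpha\le B/6$. Let $n\ge(uM)^{12}$ be sufficiently large, and put
\[
s=\Bigl\lfloor\frac{B}{6\alpha}\Bigr\rfloor,\qquad
D=\lceil1440\,\alpha u\log n\rceil,\qquad
h=\Bigl\lfloor\frac{\log n}{2\log D}\Bigr\rfloor,\qquad
Z=\lceil220\,uh^2B^2s\rceil .
\]
We may assume $h\ge1$, since otherwise the bound we are proving is trivial. Let $m_i=MD^i$ for $0\le i\le h$, and let $N=Zm_h$.

Take a forest of $m_1$ complete $D$-ary trees with levels $1,\dots,h$, now numbered from the roots. Level $i$ has $m_i$ nodes. Give each node $v$ the unit square whose lower left corner has the preorder number of $v$ as $x$-coordinate and the postorder number as $y$-coordinate.

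A node on level $i$ holds $\ell=sN/m_i$ points. They are $(1,-1),\dots,(\ell,-\ell)$ in local coordinates, scaled to lie well inside its square. We divide them into \emph{labels} of $s$ consecutive points. Every level has $N$ labels and every node has at least $Z$. A node \emph{selects} its $r$-th label by means of two further points,
\[
\bigl((r-1)s+\tfrac12,\ 0\bigr)\qquad\text{and}\qquad\bigl(\ell+1,\ -rs-\tfrac12\bigr).
\]
The skyline of the square then consists of these two points and the selected label. Changing the selection takes four updates. The number of points is at most
\[
3hNs\le663\,uh^3M^5D^h\le n,
\]
because $s\le B\le M$, $uM^5\le n^{5/12}$, $h\le\log n$ and $D^h\le\sqrt n$.

The \emph{query of a leaf} is the contour query bounded by the right side of its square. The squares of the ancestors form a staircase that ends at the leaf. All other squares in the range lie below and to the left of the leaf's square. So the answer has $h(s+2)$ points and includes the labels $\Lambda_1,\dots,\Lambda_h$ selected on the path to the leaf.

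We insert all points, with arbitrary selections, and then perform $2Ns$ \emph{steps}. In step $\sigma$, on every level $i$, node number $\sigma\bmod m_i$ selects one of its labels uniformly and independently at random. There are at most $11hNs$ updates in all, and hence at most $W=11uhNs$ writes. We stop after a uniformly random step $\sigma\in(Ns,2Ns]$ and ask the query of a uniformly random leaf.

For $m\le m_h$, let $w(m)$ be the number of writes in the last $m$ steps. A write is counted for at most $m$ values of $\sigma$, so
\begin{equation}\label{eq:writes}
\mathbb E[w(m)]\le mW/(Ns)=11uhm .
\end{equation}

\begin{lemma}\label{lem:reads}
The query reads at least $0.8h$ blocks in expectation.
\end{lemma}
\begin{proof}
Fix a level $i$. Its $m_i$ selected labels are disjoint, and $\Lambda_i$ is a uniformly random one of them. The memory and the writes of the last $m_{i-1}$ steps hold at most $M+Bw(m_{i-1})$ points. By~\eqref{eq:writes} and $B/s\le12\alpha$, they contain all of $\Lambda_i$ with probability at most
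\[
\frac{M+11uhBm_{i-1}}{sm_i}\le\frac{12uhB}{sD}\le\frac{144\,\alpha uh}{D}\le\frac1{10}.
\]
Otherwise the query reads a block that contains a point of $\Lambda_i$ and has not been written after step $\sigma-m_{i-1}$. Choose one such block and call it $b_i$.

We show that the blocks $b_i$ rarely coincide. Let $X_i$ be the number of writes up to the end of step $\sigma-m_{i-1}$ that contain a point of $\Lambda_i$. Every node on level $i$ has made a new selection in the last $m_i$ steps. So, given $\sigma$ and the history up to step $\sigma-m_i$, the label $\Lambda_i$ is uniform among all $N$ labels of the level. A write meets at most $B$ labels, so the writes up to that step contribute at most $BW/N=11uhBs$ to $\mathbb E[X_i]$. Each later write meets at most $B$ of the $m_i$ selected labels, and the leaf is independent of all writes. By~\eqref{eq:writes}, the later writes contribute at most $11uhB$. Hence $\mathbb E[X_i]\le22uhBs$.

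Now let $i'<i$. Condition on $\sigma$, on the leaf, on the history up to step $\sigma-m_{i-1}$, and on $\Lambda_i$. This fixes the writes counted by $X_i$, and they meet at most $BX_i$ labels. The label $\Lambda_{i'}$ was drawn in the last $m_{i'}\le m_{i-1}$ steps, so it is still uniform among at least $Z$ labels. If $b_i=b_{i'}$, then one of these writes meets $\Lambda_{i'}$. Therefore
\[
\Pr[b_i\text{ and }b_{i'}\text{ exist and are equal}]\le\frac{B\,\mathbb E[X_i]}{Z}\le\frac1{10h}.
\]
The number of blocks read is at least the number of $b_i$ that exist, minus the number of equal pairs. Its expectation is at least $0.9h-\binom h2/(10h)\ge0.8h$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $q,u\ge1$ and $1\le\alpha\le B/6$, and let $n\ge(uM)^{12}$ be sufficiently large. Suppose that a deterministic structure for at most $n$ indivisible points has amortized update cost $u$ and answers contour queries in $q+\alpha t/B$ I/Os. Then, whatever space it uses,
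\[
q=\Omega\Bigl(\frac{\log n}{\log(\alpha u\log n)}\Bigr).
\]
\end{theorem}
\begin{proof}
The query above has $t=h(s+2)\le3hs\le hB/(2\alpha)$. Lemma~\ref{lem:reads} gives $q+h/2\ge0.8h$, so $q\ge0.3h$.
\end{proof}

With polylogarithmic $u$ and constant $\alpha$, we get $q=\Omega(\log n/\log\log n)$. For example, take $M=\bigO(B)$ and $n=B^{13}$. Then query cost $\bigO(\log_B n+t/B)$ is impossible with polylogarithmic updates. In the same setting, an additive term of $\bigO(\log_B n)$ forces $\alpha=B^{\Omega(1)}$, as in~\cite{KTT12,KTTTY}. Finally, for $\log n\le g\le B$ and $n$ at least a suitable power of $M$, update cost $\bigO(g\log_g n)$ and constant $\alpha$ give $q=\Omega(\log_g n)$. So the query cost of Theorem~\ref{thm:wide} is optimal in that range.

\section{Conclusion}

Top-open skyline queries can deliver full blocks of output, in linear space and in the worst case, with updates nearly as cheap as those of a B-tree. The additive query term must then be nearly $\log n$. Dominance queries do not pay this price, whereas contour queries do.

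Three questions remain. First, we do not know whether the additive term in our update cost that depends only on $B$ is necessary, even for reporting the entire skyline. Second, for updates in $o(\log n)$ I/Os, a factor of $\log\log n$ separates the additive query terms in Theorems~\ref{thm:main} and~\ref{thm:lower}. Third, our upper bounds do not cover $B<\log n$, where the index of a stream need not fit in $\bigO(1)$ blocks. In that range the earlier update bound $\bigO(\log n)$ is already within a factor $\log\log n$ of $\log_B n$.

\end{document}
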